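\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm,a4wide}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\X}{\mathcal{X}_d}
\newcommand{\mbE}{\mathbb E}
\newcommand{\mbP}{\mathbb P}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcommand{\capa}{\operatorname{cap}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Necessary and sufficient conditions for extinction in sets of types for a branching random walk on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
\noindent{\bf Abstract }--
For a branching random walk on a strip of width $d$, Braunsteins and Hautphenne gave a sufficient first moment condition for the probability $\bm q(A)$ of extinction in a union of phases $A$ to lie strictly between the global and the partial extinction probabilities. Under two regularity assumptions on the offspring laws, we give a necessary and sufficient condition, valid for every set $A$ and every mean progeny matrix. We then show that the original condition is necessary when the remaining phases are intertwined, and we determine how far it can be from necessary in general. When each phase survives uniformly on its own and local reproduction is subcritical at high levels, we classify all the vectors $\bm q(A)$ under an $x\log x$ condition; there are then at most $2^d$ of them. Finally, we answer a question of the same authors with an irreducible process on a strip of width two that has a continuum of extinction probability vectors.
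}\end{quote}

\section{Introduction}

In a Galton-Watson process with infinitely many types, the population may persist while abandoning part of the type set. For a set of types $A$, let $q_x(A)$ be the probability that a population founded by one individual of type $x$ contains only finitely many individuals with type in $A$, and let $\bm q(A)=(q_x(A))_x$. Taking $A$ to be the whole type set gives the \emph{global} extinction probability vector $\bm q$. The \emph{partial} extinction probability vector $\bm{\tilde q}$ corresponds to extinction in every finite set. If the process is irreducible and $A$ is non-empty, then $\bm q\le\bm q(A)\le\bm{\tilde q}$.

Braunsteins and Hautphenne \cite{BH} asked whether the mean progeny matrix $M$ can be used to decide when these inequalities are strict. They worked with \emph{block lower Hessenberg branching processes} (block LHBPs), or branching random walks on a strip. Here a type $\ty{k,i}$ consists of a \emph{level} $k\ge0$ and a \emph{phase} $i\in\{1,\dots,d\}$, and a child is at most one level above its parent. Their answer \cite[Theorem 4]{BH} is a sufficient condition. Let $A$ be a union of phases, and make the types in $A$ sterile. Suppose that the resulting process can survive, that its mean progeny matrix has convergence norm less than one, that its first passage weights within a level are bounded, and that
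\begin{equation}\label{BHcond}
\sum_{k\ge0}m_k\,t_k<\infty .
\end{equation}
Here $m_k$ is the expected number of lines of descent that first reach level $k$ without entering $A$, and $t_k$ is the expected number of children in $A$, summed over the parental types in level $k$ outside $A$. Then $\bm q<\bm q(A)$ and $\bm q(\bar A)<\bm{\tilde q}$, where $\bar A$ is the complement of $A$.

Since then, Bertacchi, Braunsteins, Hautphenne and Zucca \cite{BBHZ}, extending \cite{BZ14}, have given several equivalent conditions for two extinction probability vectors to differ. These are stated in terms of extinction and hitting probabilities rather than $M$. Hutchcroft \cite{Hut} and Bertacchi and Zucca \cite{BZ24} transfer survival properties between processes whose generating functions are ordered, and \cite{BCZ} gives spectral conditions for persistence in a subgraph. We are not aware of a converse to \cite[Theorem 4]{BH}, or of a series condition that replaces it and is also necessary.

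In this paper we obtain both. The idea is to let the boundary of $A$ be soft. An individual of type $y$ is allowed to reproduce with probability $\rho_y^2$, where $\rho=0$ on $A$, and it is charged $(1-\rho_y)^2$. Condition \eqref{BHcond} serves to bound the expected total charge when $\rho$ is the indicator of $\bar A$. Under regularity assumptions on the offspring laws, we prove the following.
\begin{itemize}
\item[\emph{(i)}] We have $\bm q<\bm q(A)$ if and only if some $\rho$ has finite expected charge and leaves room for survival. The same series decides whether $\bm q(A)<\bm{\tilde q}$. The set $A$ is arbitrary, and nothing is assumed about convergence norms or first passage weights (Theorem \ref{main}).
\item[\emph{(ii)}] Indicator functions $\rho$ do not suffice. When the convergence norm is less than one, they give a necessary condition once level $k$ is discounted by a factor $\varepsilon_k$, and the factors for which this is always true are exactly the summable ones (Theorem \ref{gap} and Example 2).
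\item[\emph{(iii)}] If $\bar A$ is one phase, or consists of intertwined phases, then \eqref{BHcond} is necessary (Theorem \ref{converse}).
\item[\emph{(iv)}] If the strip splits into self-sustaining groups of phases, with no mixing assumption between groups, then finitely many first moment conditions determine all the order relations between the vectors $\bm q(A)$ (Theorem \ref{lanes}).
\end{itemize}
In Section \ref{ill} we use \emph{(iv)} to complete the phase diagram of \cite[Example 1]{BH}. We also answer the first question at the end of \cite{BH}, namely whether an irreducible block LHBP can have more than $2^d$ extinction probability vectors: it can have a continuum of them when $d=2$. Such behaviour was known on other type sets \cite{BBHZ,BZ20}. A last example shows that the regularity assumptions cannot be dropped, because without them $M$ does not determine whether $\bm q<\bm q(A)$.

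Vectors are identified with functions on the type set. Products, quotients and inequalities between them are entrywise, and $f<g$ means $f\le g$ and $f\ne g$. We write $1_A$ for the indicator of $A$ and set $0\cdot\infty=0$. Results of \cite{BBHZ,BH} are numbered as in the arXiv versions.

\section{Preliminaries and notation}

Let $\{\bm Z_n\}$ be a block LHBP on $\X=\{\ty{k,i}:k\ge0,\ 1\le i\le d\}$, with progeny generating vector $\bm G$. We write $\ell_k$ for level $k$, $A_i$ for phase $i$, and $T_k=\ell_0\cup\dots\cup\ell_k$. The entries of $M$ are assumed finite; each row has finitely many non-zero entries. Under $\mbP_x$ the process starts from one individual of type $x$.

Let $v_x(A)$ be the probability that some individual, possibly the first, has its type in $A$. Let $u(A)=\bm 1-\bm q(A)$ and $H(f)=\bm1-\bm G(\bm 1-f)$. Conditioning on the first generation gives
\begin{equation}\label{iter}
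v(A)=\lim_n f_n,\ \text{ where } f_0=0,\ f_{n+1}=\max\{1_A,H(f_n)\},\qquad u(A)=\lim_nH^{(n)}(v(A)).
\end{equation}
Thus $v(A)$ is the least non-negative solution of $f\ge\max\{1_A,H(f)\}$. Moreover $v(A)=H(v(A))$ on $\bar A$, and $u(A)=H(u(A))$.

For a non-negative matrix $N$, the \emph{weight} $N(\gamma)$ of a finite path $\gamma$ is the product of the entries along it; a path of length zero has weight one. For $\omega:\X\to[0,1]$ we put
\[
M_\omega(x,y)=\omega_xM(x,y),\qquad \Gamma_\omega=\sum_{n\ge0}M_\omega^n .
\]
We let $F_\omega(x,y)$ be the total $M_\omega$-weight of the paths from $x$ that end at their first visit to $y$, so that $F_\omega(y,y)=1$. When $\omega=1_J$ we write $M_J$, $\Gamma_J$ and $F_J$. If $f\ge0$ and $f\ge M_\omega f$, then by iteration
\begin{equation}\label{super}
f_x\ge F_\omega(x,y)f_y\qquad\text{and}\qquad f_x\ge\sum_{y:\,\omega_y=0}F_\omega(x,y)f_y .
\end{equation}

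As in \cite{BH}, $\{\bm{\tilde Z}^{(J)}_n\}$ is the process in which the types outside $J$ are sterile, and $\bm{\tilde q}^{(J)}$ is its global extinction probability vector. Its mean progeny matrix is $M_J$. Its expected numbers of sterile individuals, in level $k$ and in total, are
\[
\sigma_{x,k}(J)=\sum_{y\in\ell_k\setminus J}F_J(x,y),\qquad \sigma_x(J)=\sum_{k\ge0}\sigma_{x,k}(J).
\]
We set $D(J)=\sup_y\Gamma_J(y,y)\geq1$, and we let $\nu_J=\sup_{x,y\in J}\limsup_nM_J^n(x,y)^{1/n}$ be the convergence norm on $J$. By supermultiplicativity $M_J^n(y,y)\le\nu_J^n$, so $\nu_J<1$ implies $D(J)\le(1-\nu_J)^{-1}$. If $D(J)<\infty$, then the restriction of $M$ to any finite subset of $J$ has spectral radius less than one.

Our regularity assumptions are:
\begin{itemize}
\item[(H1)] there is $\delta\in(0,1)$ such that $\mbP_x(\bm Z_1=\bm 0)\ge\delta$ for all $x$;
\item[(H2)] there is $K\ge1$ such that $\mbE_x[(\bm Z_1\cdot f)^2]\le K\{(M(f^2))_x+(Mf)_x^2\}$ for all $x$ and all $f\ge0$.
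\end{itemize}
Assumption (H1) is (A1) of \cite{BH}. Assumption (H2) holds if the number of children is bounded. It also holds if children choose their types independently and their number $\zeta$ satisfies $\mbE_x\zeta(\zeta-1)\le K(\mbE_x\zeta)^2$. Both assumptions pass to $\{\bm{\tilde Z}^{(J)}_n\}$. They place no restriction on $M$: one may give an individual of type $x$ no children with probability $1/2$, and otherwise independent Poisson numbers of children with means $2M(x,y)$.

The next lemma is part of \cite[Theorem 2]{BBHZ} and needs neither assumption.

\begin{lemma}\label{equiv}
For $A,B\subseteq\X$ the following are equivalent:
\begin{itemize}
\item[(i)] $q_x(B)<q_x(A)$ for some $x$;
\item[(ii)] from some type, with positive probability the process survives in $B$ and dies out in $A$;
\item[(iii)] from some type, with positive probability it survives in $B$ and never visits $A$;
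\item[(iv)] $v_x(A)<u_x(B)$ for some $x$;
\item[(v)] there is no finite constant $\lambda$ such that $u(B)\le\lambda\,u(A)$.
\end{itemize}
\end{lemma}
We write $B\nRightarrow A$ when these conditions hold. In particular, $\bm q<\bm q(A)$ means $\X\nRightarrow A$. We also use \cite[Theorem 3]{BH}:
\begin{equation}\label{unif}
\text{if }\ \inf_{x\in B}v_x(A)>0,\ \text{ then }\ \bm q(A)\le\bm q(B).
\end{equation}
In the irreducible case, $\bm q(A)\le\bm{\tilde q}=\bm q(\{o\})$ for every non-empty $A$ and every type $o$ \cite[Corollary 1]{BH}. Hence $\bm q(A)<\bm{\tilde q}$ means $A\nRightarrow\{o\}$.

The last step in the proof of \cite[Theorem 4]{BH} can be stated as follows, again without (H1) or (H2).

\begin{lemma}\label{hard}
If $\sigma_x(J)<\infty$, and $\{\bm{\tilde Z}^{(J)}_n\}$ started from $x$ survives in $B$ with positive probability, then $B\nRightarrow A$ for every $A\subseteq\bar J$.
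\end{lemma}
\textbf{Proof:} Almost surely there are finitely many sterile individuals. On survival in $B$, some individual born after the last of them has infinitely many descendants in $B$ and none in $\bar J$. By the branching property, Lemma \ref{equiv}\emph{(iii)} holds. \qed

\section{An exact extinction criterion}

A \emph{barrier} for $A$ is a function $\rho:\X\to[0,1]$ that vanishes on $A$. We define its \emph{cost}, and the \emph{capacity} of $A$, by
\[
C_x(\rho)=\sum_{n\ge0}\big(M_{\rho^2}^n(1-\rho)^2\big)_x,\qquad
\capa_x(A)=\inf\{C_x(\rho):\rho\text{ is a barrier for }A\}.
\]
Note that $C_x(1_J)=\sigma_x(J)$. The \emph{energy} of a substochastic matrix $P$ with respect to a non-negative matrix $N$ is
\[
R_x(P;N)=\sum_\gamma\frac{P(\gamma)^2}{N(\gamma)}\in[1,\infty],
\]
where $\gamma$ ranges over the finite paths from $x$ with $P(\gamma)>0$. Equivalently, $R=\sum_nQ^n\bm1$, where $Q(x,y)=P(x,y)^2/N(x,y)$ and $0/0=0$.

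\begin{theorem}\label{main}
Assume (H1) and (H2), and let $A\subseteq\X$.
\begin{itemize}
\item[(i)] We have $\bm q<\bm q(A)$ if and only if there are a barrier $\rho$ for $A$, a stochastic matrix $P$ and a type $x$ such that
\begin{equation}\label{crit}
C_x(\rho)<\infty\qquad\text{and}\qquad R_x(P;M_{\rho^2})<\infty .
\end{equation}
\item[(ii)] Suppose that the process is irreducible. If $B$ is infinite, then $B\nRightarrow A$ if and only if $\capa_x(A)<\lim_k\capa_x(B\setminus T_k)$ for some $x$. In particular, if $A$ is infinite and $o$ is any type, then
\[
\bm q(A)<\bm{\tilde q}\quad\Leftrightarrow\quad \capa_x(\{o\})<\lim_{k\to\infty}\capa_x(A\setminus T_k)\ \text{ for some }x .
\]
\end{itemize}
\end{theorem}
The proof shows that one may always take $\rho=1-\capa(A)$ in \eqref{crit}. It also shows that $\capa(A)$ is the limit of the iteration $f\mapsto\max\{1_A,Mf/(1+Mf)\}$ started from $0$.

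Before the proof we introduce an auxiliary process. For a non-negative block lower Hessenberg matrix $N$, let $\mathrm{LF}(N)$ be the linear fractional process with generating vector $1/(1+N(\bm1-\bm s))$. It has geometric numbers of children, who choose their types independently. Its mean progeny matrix is $N$, and its map $H$ is
\[
\Phi_N(f)=\frac{Nf}{1+Nf},
\]
which we extend to all $f:\X\to[0,\infty]$ by $\infty/\infty=1$. We write $\hat v^N(A)$ and $\hat u^N(A)$ for its vectors $v(A)$ and $u(A)$, and we omit $N$ when $N=M$.

The next two lemmas are tools built from known ideas. Linear fractional bounds are classical for processes in a varying environment \cite{Agr,Ker}. The first lemma combines such bounds with a second moment estimate, as in \cite{Lyo,PP}, and with the comparison of generating functions of occupation times used in \cite{BZ24,Hut}.

\begin{lemma}\label{compare}
Under (H1) and (H2) there is $a>0$ such that $\hat u(A)/(2K)\le u(A)\le 2\hat u(A)/a$ for all $A$. Consequently, $B\nRightarrow A$ holds for $\{\bm Z_n\}$ if and only if it holds for $\mathrm{LF}(M)$.
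\end{lemma}
\textbf{Proof:} Let $0\le f\le1$ and $g=f/(1+Kf)$. Select each child of the initial individual independently, with probability $f_y$ if its type is $y$. Let $W$ be the sum of $1/(1+Kf_y)$ over the selected children. Then $\mbE W=Mg$ and, by (H2),
\[
\mbE W^2\le K(Mg)^2+M\big(Kg^2+f/(1+Kf)^2\big)=K(Mg)^2+Mg .
\]
The Cauchy-Schwarz inequality gives $H(f)=\mbP(W>0)\ge Mg/(1+KMg)$. In terms of the increasing function $\Theta(t)=2Kt/(1+Kt)$, this reads $\Theta(H(f))\ge\Phi(\Theta(f))$. Since $\Theta(1)\ge1$, the function $\Theta(v(A))$ solves $f\ge\max\{1_A,\Phi(f)\}$, so it dominates $\hat v(A)$. Hence $\Theta(H^{(n)}(v(A)))\ge\Phi^{(n)}(\hat v(A))$ for all $n$. Letting $n\to\infty$ and using $\Theta(t)\le2Kt$ gives the lower bound.

For the upper bound, let $\mathcal L(w)=-\log\bm G(e^{-w})$. By (H1) and Jensen's inequality,
\[
\mathcal L(w)\le\chi(Mw),\qquad\chi(t)=-\log\big(\delta+(1-\delta)e^{-t/(1-\delta)}\big).
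\]
The function $1/\chi(t)-1/t$ is continuous and positive on $(0,\infty)$. Its limits at $0$ and $\infty$ are $\delta/(2-2\delta)$ and $1/\log(1/\delta)$, so its infimum $a$ is positive. Therefore $a\mathcal L(w)\le\Phi(aw)$.

Mark each individual with type in $A$ independently with probability $1-e^{-1/a}$, and let $e^{-w_n}$ be the probability that there is no mark before generation $n$. Then $w_0=0$ and $aw_{n+1}=1_A+a\mathcal L(w_n)\le1_A+\Phi(aw_n)$. Since $\Phi\le1$ and $\Phi(2f)\le2\Phi(f)$, we have $1_A+\Phi(2\hat v(A))\le2\hat v(A)$. By induction, $w=\lim_n w_n$ satisfies $aw\le2\hat v(A)$. The probability that there is no mark from generation $n$ onwards is $\exp(-\mathcal L^{(n)}(w))$, which tends to $\bm q(A)$, and $a\mathcal L^{(n)}(w)\le2\Phi^{(n)}(\hat v(A))$. Thus $u(A)\le-\log\bm q(A)\le2\hat u(A)/a$.

The last assertion follows from Lemma \ref{equiv}\emph{(v)}. \qed

The second lemma is a form of the finite energy criterion of Lyons \cite{Lyo}, on the tree of paths.

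\begin{lemma}\label{flow}
(i) Let $P$ be substochastic, and let $p_x$ be the probability that the corresponding Markov chain, started from $x$, visits $B$ infinitely often. Then $\hat u^N_x(B)\ge p_x^2/R_x(P;N)$.

\noindent(ii) If $0\le r\le\Phi_N(r)$ and $r_x>0$, then $R_x(P;N)\le1/r_x$ for some stochastic matrix $P$.
\end{lemma}
\textbf{Proof:} \emph{(i).} Let $0\le f\le1$. Since $R=1+QR$, the Cauchy-Schwarz inequality gives $(Pf)^2\le(R-1)\,N(f^2/R)$ wherever $R$ is finite. Where $1<R<\infty$ we deduce
\[
\Phi_N(f^2/R)\ge\frac{(Pf)^2}{R-1+(Pf)^2}\ge\frac{(Pf)^2}{R},
\]
and elsewhere the right-hand side is zero. The iterations \eqref{iter} for the set $B$ produce $p$ when $H$ is replaced by $P$, and $\hat u^N(B)$ when $H$ is replaced by $\Phi_N$. As $R\ge1$, the claim follows by induction along them.

\emph{(ii).} Where $r_y>0$, let $P(y,z)=N(y,z)r_z/(Nr)_y$. The other rows are never reached from $x$ and may be chosen freely. On $\{r>0\}$ we have $1/r\ge1+1/(Nr)=1+Q(1/r)$, and iterating gives $1/r\ge R$. \qed

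We now identify the capacity. The following identity plays the role of Dirichlet's principle.

\begin{lemma}\label{dirichlet}
For every $A$ we have $\capa(A)=\hat v(A)=C(1-\hat v(A))$. The barrier $1-\hat v(A)$ is positive on $\bar A$.
\end{lemma}
\textbf{Proof:} For any barrier $\rho$, the function $C=C(\rho)$ equals $1$ on $A$ and satisfies $C=(1-\rho)^2+\rho^2MC$. Since
\[
\min_{0\le s\le1}\{(1-s)^2+s^2t\}=\frac t{1+t},\qquad 0\le t\le\infty,
\]
we get $C\ge\max\{1_A,\Phi(C)\}$, and so $C\ge\hat v(A)$.

Now write $\hat v=\hat v(A)$ and take $\rho=1-\hat v$. On $\bar A$ we have $\rho=1/(1+M\hat v)>0$ and $\hat v=\rho M\hat v$, whence $\hat v-\hat v^2=\rho^2M\hat v$. The last identity also holds on $A$. Thus $\hat v=(1-\rho)^2+M_{\rho^2}\hat v$, and iterating gives $\hat v\ge C(\rho)$. \qed

\noindent\textbf{Proof of Theorem \ref{main}:} By Lemma \ref{compare} we may assume that the process is $\mathrm{LF}(M)$.

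\emph{(i).} Suppose that \eqref{crit} holds, and let $N=M_{\rho^2}$ and $f=\hat u^N(\X)$. By Lemma \ref{flow}\emph{(i)}, $f_x>0$. If $\bm q=\bm q(A)$, then $N\le M$ and Lemma \ref{dirichlet} give
\[
f\le\hat u(\X)=\hat u(A)\le\hat v(A)\le C(\rho).
\]
Since $f=\Phi_N(f)\le Nf$, it follows that $f_x\le(N^nC(\rho))_x$ for all $n$. The right-hand side is a tail of the convergent series $C_x(\rho)$, so $f_x=0$, a contradiction.

Conversely, suppose that $\bm q<\bm q(A)$. Let $\hat v=\hat v(A)$ and $\rho=1-\hat v$, so that $C(\rho)\le1$. Let $r$ be the probability of surviving without ever visiting $A$. By Lemma \ref{equiv}, $r_x>0$ for some $x$. The function $\hat v+r$ is the probability of surviving or visiting $A$, so $\hat v+r=\Phi(\hat v+r)$ on $\bar A$. Subtracting $\hat v=\Phi(\hat v)$, we find that on $\bar A$
\[
r=\frac{Mr}{(1+M\hat v)(1+M\hat v+Mr)}=\frac{\rho^2Mr}{1+\rho Mr}\le\Phi_{M_{\rho^2}}(r).
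\]
On $A$ we have $r=0$. Lemma \ref{flow}\emph{(ii)} now provides $P$.

\emph{(ii).} By irreducibility, \eqref{unif} and Lemma \ref{equiv}, a population that survives in a finite set almost surely visits every type. Survival in $B$ is therefore almost surely the same as visiting $B\setminus T_k$ for every $k$. Hence $\hat u(B)=\lim_k\hat v(B\setminus T_k)$, and the claim follows from Lemma \ref{equiv}\emph{(iv)} and Lemma \ref{dirichlet}. \qed

We record a consequence of \eqref{crit}. If $\{X_n\}$ is the Markov chain with transition matrix $P$ started from $x$, then the Cauchy-Schwarz inequality over paths gives
\begin{equation}\label{CS}
\mbE\sum_{n\ge0}(1-\rho_{X_n})\le\big(C_x(\rho)\,R_x(P;M_{\rho^2})\big)^{1/2}<\infty .
\end{equation}

\section{First moment criteria}

\subsection{Arbitrary sets}

We now ask when a barrier can be replaced by the indicator of a set, so that its cost becomes an expected number of sterile individuals. We choose the set at random.

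\begin{lemma}\label{round}
Let $D=D(U)<\infty$, and let $\omega:\X\to[0,1]$ vanish outside $U$. Form a random set $J\subseteq U$ by omitting each type $y$ independently with probability
\[
\pi_y=\frac{D(1-\omega_y)}{D(1-\omega_y)+\omega_y}\le D(1-\omega_y).
\]
Then $\mbE F_J(x,y)\le F_\omega(x,y)$ for all $x,y$. In particular, if $\omega>0$ on $U$ and $\sum_{y\in U}(1-\omega_y)<\infty$, then $F_U\le\lambda F_\omega$ for a finite constant $\lambda$.
\end{lemma}
\textbf{Proof:} By monotone convergence we may assume that $\omega$ has finite support. We replace the numbers $\omega_z$ by the indicators $1_J(z)$ one at a time, and show that no replacement increases the expectation of $F(x,y)$.

Fix the values at all types other than $z$, and let $t$ be the value at $z$. If $z=y$, then $F(x,y)$ does not depend on $t$. Otherwise, splitting paths at their visits to $z$ gives
\[
F(x,y)=\alpha+\beta\,\frac{t}{1-t\phi},
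\]
where $\alpha,\beta\ge0$ do not depend on $t$, and $\phi$ is the weight at $t=1$ of the first return paths to $z$ that avoid $y$. We have $\sum_n\phi^n\le\Gamma_U(z,z)\le D$. Therefore
\[
1-\pi_z\le\frac{\omega_z}{\omega_z+(1-\omega_z)/(1-\phi)}=(1-\phi)\,\frac{\omega_z}{1-\omega_z\phi},
\]
which is the required inequality.

Under the additional hypotheses $\mbP(J=U)=\prod_{y\in U}(1-\pi_y)>0$, and we take $\lambda=1/\mbP(J=U)$. \qed

By Lemma \ref{hard}, $\bm q<\bm q(A)$ as soon as some $J\subseteq\bar A$ has $\tilde q^{(J)}_x<1$ and $\sum_k\sigma_{x,k}(J)<\infty$. The next theorem is a partial converse. Example 2 shows that it fails for every sequence $(\varepsilon_k)$ that is not summable.

\begin{theorem}\label{gap}
Assume (H1), (H2) and $D(\bar A)<\infty$, and let $(\varepsilon_k)$ be positive and summable. If $\bm q<\bm q(A)$, then there are $J\subseteq\bar A$ and $z\in J$ such that
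\[
\tilde q^{(J)}_z<1\qquad\text{and}\qquad\sum_{k\ge0}\varepsilon_k\,\sigma_{z,k}(J)<\infty .
\]
\end{theorem}
\textbf{Proof:} Take $\rho$, $P$ and $x$ as in \eqref{crit}. Apply Lemma \ref{round} with $U=\bar A$ and $\omega=\rho^2$, taking $J$ independent of the chain $\{X_n\}$. Since $\pi\le2D(1-\rho)$, the following hold almost surely.
\begin{itemize}
\item[(a)] We have $X_n\in J$ for all large $n$. This follows from \eqref{CS}.
\item[(b)] For every $z$, the sum $\sum_{y\notin J}F_J(z,y)(1-\rho_y)$ is finite, provided that we choose $\rho=1-\hat v(A)$, as we may. Indeed, $F_J(z,y)$ is independent of $1_J(y)$, so the expectation of the sum is at most $\sum_y\pi_yF_\omega(z,y)(1-\rho_y)\le2D\,C_z(\rho)\le2D$.
\item[(c)] There is $\lambda<\infty$ such that $\varepsilon_k\le\lambda(1-\rho_y)$ for all $k$ and all $y\in\ell_k\setminus J$. Indeed, no type with $\rho_y=1$ is omitted, and the expected number of omitted types for which the inequality fails with $\lambda=1$ is at most $2Dd\sum_k\varepsilon_k$.
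\end{itemize}
Fix a set $J$ for which (b) and (c) hold, and (a) holds with probability one. There is a type $z$, accessible from $x$, from which the chain stays in $J$ forever with positive probability. Accessibility gives $R_z(P;M_{\rho^2})<\infty$. As $M_{\rho^2}\le M_J$ on the rows in $J$, the chain killed on leaving $J$ has finite energy from $z$ with respect to $M_J$. Lemma \ref{flow}\emph{(i)}, and Lemma \ref{compare} applied to $\{\bm{\tilde Z}^{(J)}_n\}$, give $\tilde q_z^{(J)}<1$. The series converges by (b) and (c). \qed

\subsection{Intertwined phases}

Let $J=\bar A$. For $y\in J\cap T_k$, let $m_k(y)$ be the total weight of the paths in $J$ that start from $y$ and end at their first visit to $\ell_k$. Put
\[
m_k=\sum_{y\in J\cap\ell_0}m_k(y),\qquad t_k=\sum_{y\in J\cap\ell_k}\ \sum_{z\in A}M(y,z).
\]
When $A$ is a union of phases, $m_k$ is the sum of the entries of the product of step-up matrices $\tilde{\mathcal M}^{(\bar A)}_{0\to k-1}$ of \cite{BH}, and \eqref{BHcond} is Condition (A) of \cite[Theorem 4]{BH}. Assumption \eqref{mix} below covers cases (B1) and (B2) of \cite[Lemma 3]{BH}.

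\begin{theorem}\label{converse}
Assume (H1) and (H2), and let $J=\bar A$. Suppose that $\nu_J<1$, that $m_k>0$ for all $k$, that $M$ has bounded row sums, and that for some $\eta>0$
\begin{equation}\label{mix}
F_J(y,z)\ge\eta\quad\text{whenever $y,z\in J$ are in the same level.}
\end{equation}
Then
\[
\bm q<\bm q(A)\quad\Leftrightarrow\quad\sum_{k\ge0}\frac1{m_k}<\infty\ \text{ and }\ \sum_{k\ge0}m_kt_k<\infty .
\]
If $J$ has one type in each level, then \eqref{mix} is automatic and the bound on the row sums is not needed.
\end{theorem}
\textbf{Proof:} Let $D=D(J)$, which is finite, as is each $m_k$. For $y,z\in J\cap\ell_k$ we have $F_J(y,z)\Gamma_J(z,y)\le\Gamma_J(y,y)$, so $\eta\le\Gamma_J(z,y)\le D/\eta$. Splitting paths at their first visit to $\ell_k$ gives
\begin{equation}\label{green}
\eta\,m_k\le\sum_{x\in J\cap\ell_0}\Gamma_J(x,y)\le\frac D\eta\,m_k,\qquad y\in J\cap\ell_k .
\end{equation}
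Hence $\sum_km_kt_k<\infty$ if and only if $\sigma_x(J)<\infty$ for all $x\in J\cap\ell_0$. Also, every $y\in J$ is the end of a path $\gamma_y$ in $J$ that starts in $\ell_0$ and has positive weight. Thus
\begin{equation}\label{access}
m_n(y)\le m_n/M(\gamma_y)\quad\text{for all large }n .
\end{equation}

\emph{Sufficiency.} By \eqref{access}, the functions $m_n(\cdot)/m_n$ converge pointwise on $J$ along a subsequence. Call the limit $h$, and set $h=0$ on $A$. Then $h=M_Jh$ and $\sum_{x\in\ell_0}h_x=1$. For $n\ge k$ we have $m_n\ge m_k\min_{z\in J\cap\ell_k}m_n(z)$, so $\min_{J\cap\ell_k}h\le1/m_k$. By \eqref{super} and \eqref{mix}, $h\le1/(\eta m_k)$ on $\ell_k$.

Choose $x\in\ell_0$ with $h_x>0$, and let $P(y,z)=M(y,z)h_z/h_y$ where $h_y>0$. By \eqref{green},
\[
R_x(P;M_J)=\sum_y\Gamma_J(x,y)\frac{h_y^2}{h_x^2}\le\frac{dD}{\eta^3h_x^2}\sum_k\frac1{m_k}<\infty .
\]
So \eqref{crit} holds with $\rho=1_J$.

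\emph{Necessity.} Take $P$ and $x$ as in \eqref{crit}, with $\rho=1-\hat v$ and $\hat v=\hat v(A)$. Since the energy is finite, the chain $\{X_n\}$ only uses edges of positive $M_{\rho^2}$-weight. It therefore stays in $J$, and $R_y(P;M_J)<\infty$ for every $y$ that it can reach. For such $y$ the Cauchy-Schwarz inequality gives $\sum_nP^n(y,y)\le(D\,R_y(P;M_J))^{1/2}<\infty$. Thus the chain is transient, and it visits every level above that of $x$.

For such a level $n$, let $\Pi_n$ be the set of paths from $x$ with $P(\gamma)>0$ that end at their first visit to $\ell_n$. Then
\[
1=\Big(\sum_{\gamma\in\Pi_n}P(\gamma)\Big)^2\le m_n(x)\sum_{\gamma\in\Pi_n}\frac{P(\gamma)^2}{M(\gamma)} .
\]
The sets $\Pi_n$ are disjoint, so $\sum_n1/m_n(x)\le R_x(P;M_J)$. By \eqref{access}, $\sum_n1/m_n<\infty$.

Since the chain visits all high levels, \eqref{CS} gives $\sum_k\min_{J\cap\ell_k}\hat v<\infty$. We claim that
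\begin{equation}\label{summable}
\sum_{y\in J}\hat v_y<\infty .
\end{equation}
This is immediate if $J$ has one type in each level. In general, let $y,z\in J\cap\ell_k$, and let $f_n$ be the contribution to $F_J(y,z)$ of the paths of length $n$. Fix $b>1$ with $b\nu_J<1$. Following a first passage path from $y$ to $z$ by one from $z$ to $y$, we get
\[
\eta\sum_nb^nf_n\le\sum_nb^nM_J^n(y,y)\le\frac1{1-b\nu_J}.
\]
As $\sum_nf_n\ge\eta$, there is $n_0$, independent of $k$, $y$ and $z$, such that $\sum_{n\le n_0}f_n\ge\eta/2$. Let $s=1/(1+\sup M\bm1)$. Then $\hat v\ge\Phi(\hat v)\ge sM_J\hat v$, and \eqref{super} with $\omega=s1_J$ gives $\hat v_y\ge s^{n_0}\eta\,\hat v_z/2$. This proves \eqref{summable}.

The last part of Lemma \ref{round} now applies with $U=J$ and $\omega=\rho^2$. For every $y$ it gives
\[
\sigma_y(J)\le\lambda\sum_{z\in A}F_{\rho^2}(y,z)\le\lambda\,C_y(\rho)\le\lambda ,
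\]
and therefore $\sum_km_kt_k<\infty$. \qed

For $A=\varnothing$, Theorem \ref{converse} gives the global extinction criterion of \cite[Theorem 2]{BH}, which is based on \cite{Dol}, under different hypotheses. Here the convergence norm is less than one, and no bound is required on the second moments of the embedded process.

In the irreducible case, with $A$ and $\bar A$ non-empty, $\bm q<\bm q(A)$ gives $\bar A\nRightarrow A$, and hence $q_x(\bar A)<q_x(A)\le\tilde q_x$ for some $x$. So if the theorem applies to both $A$ and $\bar A$, then the vectors $\bm q$, $\bm q(A)$, $\bm q(\bar A)$ and $\bm{\tilde q}$ are all distinct if and only if the four corresponding series converge.

\subsection{Self-sustaining phases}

Fix $k_0\ge0$ and divide the phases into $r\le d$ groups. Let $L_1,\dots,L_r$ be the corresponding subsets of $\X\setminus T_{k_0}$, which we call \emph{lanes}. We assume:
\begin{itemize}
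\item[(L1)] $D(\X\setminus T_{k_0})<\infty$;
\item[(L2)] there is $\eta>0$ such that, for all $i$ and $x\in L_i$, we have $\tilde q_x^{(L_i)}\le1-\eta$, and $v_x(\{y\})\ge\eta$ for every $y\in L_i$ in the level of $x$.
\end{itemize}
The second part of (L2) is automatic when each lane is a single phase. In this setting (H2) can be replaced by a uniform $x\log x$ condition:
\begin{itemize}
\item[(H3)] there is a random variable $\Lambda\ge1$ with $\mbE\log\Lambda<\infty$ such that, for all $x$, $y$ and $t$, we have $\mbE_x[Z_{1,y};\,|\bm Z_1|>t]\le M(x,y)\,\mbP(\Lambda>t)$.
\end{itemize}
Here $|\bm Z_1|$ is the total number of children. For $I\subseteq\{1,\dots,r\}$ let $L_I=\bigcup_{i\in I}L_i$. We call a non-empty set $I$ \emph{closed} if $\sigma_x(L_I)<\infty$ for all $x$. Finally, let $I(A)=\{i:A\cap L_i\text{ is infinite}\}$.

\begin{theorem}\label{lanes}
Let the process be irreducible, and assume (H1), (H3), (L1) and (L2). For non-empty $A,B\subseteq\X$, we have $B\nRightarrow A$ if and only if some closed set meets $I(B)$ and is disjoint from $I(A)$. In particular:
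\begin{itemize}
\item[(i)] $\bm q<\bm q(A)$ if and only if some closed set is disjoint from $I(A)$;
\item[(ii)] $\bm q(A)<\bm{\tilde q}$ if and only if some closed set meets $I(A)$;
\item[(iii)] there are at most $2^r$ vectors $\bm q(A)$ with $A\neq\varnothing$.
\end{itemize}
\end{theorem}
\textbf{Proof:} By (L1), $\{\bm{\tilde Z}^{(L_i)}_n\}$ cannot survive while its fertile individuals stay in a finite set. Started from $x\in L_i$, it therefore reaches $L_i\cap\ell_n$ for all higher levels $n$ with probability at least $\eta$. Hence $v_x(\{y\})\ge\eta^2$ for every $y\in L_i$ whose level is at least that of $x$.

Let $A^*=T_{k_0}\cup L_{I(A)}$. The sets $T_{k_0}$ and $A\setminus A^*$ are finite, so irreducibility and the last bound give $\inf_{A^*}v(A)>0$ and $\inf_Av(A^*)>0$. By \eqref{unif}, $\bm q(A)=\bm q(A^*)$. We may thus assume that $A=A^*$ and $B=B^*$.

If a closed set $I$ meets $I(B)$ and is disjoint from $I(A)$, then Lemma \ref{hard} with $J=L_I$ gives $B\nRightarrow A$.

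Conversely, suppose that $B\nRightarrow A$. By Lemma \ref{equiv}\emph{(ii)} there is a set $I$ such that, from some type and with positive probability, the process survives in $B$, dies out in $A$, and survives in precisely the lanes $L_i$ with $i\in I$. This set meets $I(B)$ and is disjoint from $I(A)$. We show that it is closed. Let $J=L_I$ and $v=v(\bar J)$.

\emph{Step 1: $v$ decays exponentially on $J$.} Fix $i\in I$ and let $a_k=\min_{L_i\cap\ell_k}v$ for $k>k_0$. Since $L_i\nRightarrow\bar J$, \eqref{unif} gives $\inf_ka_k=0$. Start from a type at which the minimum $a_k$ is attained. Let $Y_j$ be the number of individuals of $\{\bm{\tilde Z}^{(L_i)}_n\}$ in $L_i\cap\ell_{k+j}$ that are the first in their line of descent to reach level $k+j$. Then $\mbP(Y_j\ge1)\ge\eta$, and the branching property gives
\begin{equation}\label{decay}
a_k\ge\mbE\big[1-(1-a_{k+j})^{Y_j}\big]\ge\eta\,a_{k+j}.
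\end{equation}

Let $b=\lceil8/\eta\rceil$. By (H1), $\delta^b\,\mbP(1\le Y_j\le b)\le\mbP(Y_j\ge1,\,Y_{j+1}=0)$. The events on the right are disjoint, so $\sum_j\mbP(1\le Y_j\le b)\le\delta^{-b}$. Consequently $\mbP(Y_j>b)\ge\eta/2$ for some $j$ with $1\le j\le j_0:=\lceil2\delta^{-b}/\eta\rceil$. For this $j$, \eqref{decay} yields
\[
\frac{2a_k}\eta\ge1-(1-a_{k+j})^b\ge\frac{b\,a_{k+j}}{1+b\,a_{k+j}} .
\]
If $a_k\le\eta/4$, it follows that $b\,a_{k+j}\le4a_k/\eta$, and so $a_{k+j}\le a_k/2$.

Starting from a level with $a_k\le\eta/4$, we obtain a sequence of levels, with gaps at most $j_0$, along which $a_k$ is at least halved at each step. The levels in between are controlled by \eqref{decay}, and (L2) gives $v\le a_k/\eta$ on $L_i\cap\ell_k$. So there are $\alpha<\infty$ and $\beta>0$ such that $v\le\alpha e^{-\beta k}$ on $J\cap\ell_k$ for all $k$.

\emph{Step 2: linearisation.} For $f_1,\dots,f_n\in[0,1]$ with sum $s$, the concavity of $t/(1+t)$ gives
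\[
1-\prod_{j=1}^n(1-f_j)\ge\frac s{1+s}\ge\sum_{j=1}^n\frac{f_j}{1+nf_j}.
\]
Apply this to the children of one individual and take expectations. By (H3) we obtain $H(f)\ge M\psi(f)$, where $\psi(t)=t\,\mbE[(1+\Lambda t)^{-1}]$.

Let $\omega_y=\mbE[(1+\Lambda v_y)^{-1}]>0$ for $y\in J$, and $\omega=0$ on $\bar J$. On $J$ we have $\psi(v)=\omega v=\omega H(v)\ge M_\omega\psi(v)$, while $\psi(v)=\psi(1)>0$ on $\bar J$. By \eqref{super}, $\sum_{y\notin J}F_\omega(x,y)\le1/\psi(1)$ for all $x$. Step 1 and $\mbE\log\Lambda<\infty$ give
\[
\sum_{y\in J}(1-\omega_y)\le d\,\mbE\sum_{k\ge0}\min\{1,\alpha\Lambda e^{-\beta k}\}<\infty .
\]
By (L1) and Lemma \ref{round}, $\sigma_x(J)<\infty$ for all $x$. \qed

\section{Illustrations}\label{ill}

\paragraph{Example 1}
We return to \cite[Example 1]{BH}, writing $\kappa$ and $\theta$ for the parameters called $y$ and $x$ there. The process has two phases, satisfies (H1), and has a bounded number of children. Within each phase, the mean numbers of children one level down, in the same level and one level up are $a$, $b$ and $c$. An individual in level $k$ has on average $\kappa\theta^{-k}$ children in the other phase of that level. As in \cite[Proposition 2]{BH}, assume that
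\[
b+2\sqrt{ac}<1\qquad\text{and}\qquad\mu:=\frac{1-b-\sqrt{(1-b)^2-4ac}}{2a}>1 .
\]
That proposition gives $\bm q<\bm q(A_i)<\bm{\tilde q}$ when $\theta>\mu$, and a transition at $\theta=\mu$ is observed numerically in \cite{BH}.

Let $\theta>1$, and choose $k_0$ such that $b+2\sqrt{ac}+\kappa\theta^{-k_0}<1$. Applying $M$ to the function $(a/c)^{k/2}$ shows that (L1) holds. Take the two phases as lanes. Each survives on its own, as shown in the proof of \cite[Proposition 2]{BH}, and translation invariance gives (L2).

The set $\{1,2\}$ is closed, because the matrix restricted to $L_1\cup L_2$ is irreducible, satisfies (L1), and has only two edges leading out of it. A last exit decomposition shows that $\Gamma_{L_i}(x,\ty{k,i})$ is a constant multiple of $\mu^k$ above the level of $x$. Hence $\{1\}$ and $\{2\}$ are closed if and only if $\sum_k(\mu/\theta)^k<\infty$. By Theorem \ref{lanes}, as $A$ ranges over \emph{all} non-empty sets, there are exactly two vectors $\bm q(A)$ when $1<\theta\le\mu$, and exactly four when $\theta>\mu$.

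\paragraph{Example 2}
Let $(\varepsilon_k)$ be any positive sequence with $\sum_k\varepsilon_k=\infty$. We construct an irreducible process for which the conclusion of Theorem \ref{gap} fails. Choose $0=n_0<n_1<\cdots$ such that $\sum_{n_j\le k<n_{j+1}}\varepsilon_k\ge2^j$. Let $d=3$ and $A=A_3$. The non-zero entries of $M$ in the rows of $\bar A$ are
\begin{align*}
M(\ty{k,1},\ty{k+1,1})&=2, && k\ge0,\\
M(\ty{n_j,1},\ty{n_j,2})&=2^{-n_j}/\varepsilon_{n_j}, && j\ge0,\\
M(\ty{k,2},\ty{k+1,2})&=\varepsilon_k/\varepsilon_{k+1}, && n_j\le k<n_{j+1}-1,\\
M(\ty{k,2},\ty{k,3})&=1, && k=n_{j+1}-1 .
\end{align*}
Let $M(\ty{k,3},y)>0$ for all $y\in T_{k+1}$, and take any offspring laws with these means that satisfy (H1) and (H2). The process is irreducible, and $\nu_{\bar A}=0$.

Write $\hat v_k=\hat v_{\ty{k,2}}(A)$. For $n_j\le k<n_{j+1}-1$, the equation $\hat v=\Phi(\hat v)$ reads $\varepsilon_k/\hat v_k=\varepsilon_k+\varepsilon_{k+1}/\hat v_{k+1}$. Hence $\varepsilon_{n_j}/\hat v_{n_j}\ge2^j$. Let $\rho=1$ on $A_1$ and $\rho=1-\hat v(A)$ elsewhere. By Lemma \ref{dirichlet},
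\[
C_{\ty{0,1}}(\rho)=\sum_j\hat v_{n_j}/\varepsilon_{n_j}\le2 .
\]
The chain that moves straight along $A_1$ has energy $2$. By Theorem \ref{main}, $\bm q<\bm q(A)$.

Now let $J\subseteq\bar A$ and $\tilde q_z^{(J)}<1$. Then $z=\ty{l,1}$ for some $l$, and $J$ contains $\ty{k,1}$ for all $k\ge l$. For each $n_j\ge l$, the path from $z$ that enters phase 2 at level $n_j$ leads to $A$. It therefore first leaves $J$ at some level $k\in[n_j,n_{j+1})$, and its weight up to that point is $2^{-l}/\varepsilon_k$. Thus $\sum_k\varepsilon_k\sigma_{z,k}(J)=\infty$.

For $\varepsilon_k\equiv1$, all the hypotheses of \cite[Theorem 4]{BH} other than \eqref{BHcond} hold. So \eqref{BHcond} is not necessary in general, even if $\bar A$ may be replaced by an arbitrary subset.

\paragraph{Example 3}
We construct an irreducible block LHBP with $d=2$, at most four children per individual, and a continuum of extinction probability vectors. The mechanism is that a larger population can exploit rarer opportunities for growth. It is inspired by the process with two rates of growth of MacPhee and Schuh \cite{MS}.

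Cut the levels $1,2,\dots$ into consecutive \emph{stages} $n=1,2,\dots$, where stage $n$ consists of consecutive \emph{blocks} of lengths $2^n,2^n-1,\dots,1$, in this order. Let $o=\ty{0,2}$, and for $k\ge0$ set
\[
M(\ty{k,1},\ty{k+1,1})=1,\qquad M(\ty{k,1},o)=4^{-k-1},\qquad M(o,\ty{0,1})=1 .
\]
To each block $\{k+1,\dots,k+l\}$ attach the \emph{detour}
\[
\ty{k,1}\to\ty{k+1,2}\to\dots\to\ty{k+l,2}\to\ty{k+l,1},
\]
whose first edge has weight $2^{-l}$ and whose other $l$ edges have weight $2$. All remaining entries of $M$ are zero. Each detour has weight one, and the row sums are at most $2$. Let an individual of type $x$ have four children of type $y$ with probability $M(x,y)/4$, and no children with the remaining probability. The process is irreducible and satisfies (H1) and (H2).

For $0<\theta<1$, let $A(\theta)$ consist of the phase 2 types in those blocks of stage $n$ whose length exceeds $\theta2^n$, for all $n$. We claim that
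\[
A(\theta)\nRightarrow A(\theta')\qquad\text{whenever }0<\theta<\theta'<1 ,
\]
so that the vectors $\bm q(A(\theta))$ are all distinct.

Choose dyadic rationals with $\theta<\alpha<\beta<\theta'$. Choose $n_0$ such that $\alpha2^{n_0}$ and $\beta2^{n_0}$ are integers that differ by at least $2$. Let $x_n$ be the phase 1 type in the level just before stage $n$, and put $x=x_{n_0}$. Let $J$ consist of the phase 1 types from $x$ onwards, together with the detours of the blocks of length $l\le\beta2^n-1$ in the stages $n\ge n_0$. Then $J\cap A(\theta')=\varnothing$.

Each detour in $J$ doubles the total weight of paths, so
\[
F_J(x,x_n)=\prod_{i=n_0}^{n-1}2^{\beta2^i-1}=O(2^{\beta2^n-n}).
\]
In stage $n$ the omitted detours come first, and their first edges have total weight at most $2^{1-\beta2^n}$. They therefore contribute $O(2^{-n})$ to $\sigma_x(J)$. The edges to $o$ contribute at most $\sum_k2^k4^{-k-1}$. Hence $\sigma_x(J)<\infty$.

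Consider the Markov chain from $x$ that moves along phase 1, except that in stage $n$ it takes the detour of each block of length $l\le\alpha2^n+1$ with probability $1/2$. It stays in $J$, and almost surely visits $A(\theta)$ infinitely often. For the matrix $Q=P^2/M$, each of the two routes through such a block has weight $1/4$. The total $Q$-weight of the paths from $x$ to $x_n$ is thus
\[
w_n=\prod_{i=n_0}^{n-1}2^{-\alpha2^i-1}=O(2^{-\alpha2^n-n}).
\]
Stage $n$ has at most $4^n$ levels, and the paths ending at any one of its phase 1 types have $Q$-weight at most $w_n$. The paths ending in phase 2 of a block of length $l$ have total $Q$-weight at most $2^{l-1}w_n$. Hence
\[
R_x(P;M_J)\le1+\sum_{n\ge n_0}w_n\big(4^n+2^{\alpha2^n+1}\big)<\infty .
\]
By Lemmas \ref{flow} and \ref{compare}, $\{\bm{\tilde Z}^{(J)}_n\}$ survives in $A(\theta)$ with positive probability. Lemma \ref{hard} proves the claim.

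\paragraph{Example 4}
We finally show that the assumptions on the offspring laws cannot be dropped. For (H1), let $d=1$ and let every individual have exactly one child, in the next level. Then $\bm q<\bm q(\varnothing)$, although $\sum_k1/m_k=\infty$.

For the moment conditions, let $\zeta$ be \emph{any} offspring number with $\mbP(\zeta=0)>0$, mean $\mu\in(1,\infty)$ and $\mbE[\zeta\log^+\zeta]=\infty$. Let $\{Y_k\}$ be the corresponding Galton-Watson process. By the Kesten-Stigum theorem \cite{KS}, $\mu^{-k}Y_k\to0$ almost surely. We can therefore choose $0=n_0<n_1<\cdots$ such that $\sum_j\mu^{-n_j}Y_{n_j}<\infty$ almost surely.

Let $d=2$, and give an individual of type $\ty{k,i}$ a number of children of type $\ty{k+1,i}$ distributed as $\zeta$. Independently, give an individual of type $\ty{n_j,1}$ one child of type $\ty{n_j,2}$ with probability $\mu^{-n_j}/2$, and give each individual in phase 2 one child of type $\ty{0,1}$ with probability $1/2$. By the Borel-Cantelli lemma, $\{\bm{\tilde Z}^{(A_1)}_n\}$ started from $\ty{0,1}$ has finitely many sterile individuals. As in Lemma \ref{hard}, $\bm q<\bm q(A_2)$.

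However, $\sum_km_kt_k=\infty$, and with the phases as lanes and $k_0=0$ the set $\{1\}$ is not closed. All hypotheses of Theorems \ref{converse} and \ref{lanes} other than (H2) and (H3) hold. So the $x\log x$ condition in Theorem \ref{lanes} is the optimal moment condition. In both parts of this example, Theorem \ref{converse} shows that a process with the same matrix $M$ that satisfies (H1) and (H2) has $\bm q=\bm q(A)$. No criterion in terms of $M$ alone can therefore cover all offspring laws.

\medskip
Theorem \ref{lanes} and Example 3 leave open the problem of characterising the matrices $M$ for which there are only finitely many extinction probability vectors. We have also not addressed \cite[Conjecture 1]{BH}, which concerns the location of these vectors among the fixed points of $\bm G$.

\end{document}
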